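\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\Large\bf A short proof of the joint H\"older continuity of local time for superprocesses with dependent spatial motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dawson, Vaillancourt and Wang on the Tanaka formula and the joint H\"older continuity of local time for superprocesses with dependent spatial motion in dimension $d\le3$. A comparison with super-Brownian motion shows that the Tanaka expression is a bounded linear function of its kernel in a Sobolev norm. Existence and regularity of the local time both follow from this bound. The original statement needs two corrections, which we show to be necessary: the spatial exponent cannot exceed $1/2$ when $d=3$, and for variable coefficients the kernel must be the two-point Green function. We prove the corrected statement in full, including the endpoint $1/2$.

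\medskip
\noindent{\bf Mathematics Subject Classification}: Primary 60J68, 60J55; Secondary 60H15.

\noindent{\bf Keywords and Phrases}: Superprocess, dependent spatial motion, local time, Tanaka formula, H\"older continuity.
\end{abstract}

\section{Introduction}

Let $\{\mu_t:t\ge0\}$ be a process whose values are Radon measures on $\R^d$, and write $\la\phi,\mu\ra=\int\phi\,d\mu$. A \emph{local time} for this process is a jointly measurable random field $\Lambda^x_t\ge0$ such that, almost surely,
\begin{equation}\label{LT}
\int_{\R^d}\phi(x)\Lambda^x_t\,dx=\int_0^t\la\phi,\mu_s\ra\,ds
\qquad(t\ge0,\ \phi\in C_c(\R^d)).
\end{equation}

Super-Brownian motion has a density at fixed times when $d=1$ (Konno and Shiga \cite{KS}) and is singular when $d\ge2$. Its local time nevertheless exists and is jointly continuous for $d\le3$, by Iscoe \cite{Iscoe} and Sugitani \cite{Sug}. Tanaka formulas for it are due to Barlow, Evans and Perkins \cite{BEP} and to Adler and Lewin \cite{AL}. Krone \cite{Krone} treated superdiffusions, and Hambly and Koepernik \cite{HK} superprocesses on fractals. Ethier and Krone \cite{EK} reached Fleming--Viot processes by comparing their moments with those of a Dawson--Watanabe process.

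In the superprocesses with dependent spatial motion (SDSM) of Wang \cite{W97,W98}, all particles feel a common random medium, and the branching property is lost. Dawson, Vaillancourt and Wang studied their local time in \cite{DVW1} and its joint H\"older continuity in \cite[Theorem 2.3]{DVW2}. Their proof takes the Tanaka formula from \cite{DVW1}, estimates its terms through pointwise bounds on singular kernels, and follows the dual process from one jump to the next.

Our purpose is to prove that theorem more simply. As printed in the arXiv text of \cite{DVW2}, it contains two assertions that are false, and which we therefore do not prove.
\begin{itemize}
\item It allows every spatial exponent $\alpha<1$ when $d=3$. Already for super-Brownian motion one needs $\alpha\le1/2$, the threshold familiar from \cite{Sug}.
\item Its kernel is a translate of the Green function started at the origin. This is correct for a constant diffusion matrix, but in general the two-point Green function is needed.
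\end{itemize}
Proposition \ref{false} gives a counterexample to each. With these two corrections we prove every assertion of the theorem, the Tanaka formula included, under the same hypotheses.

The conditions and the main result (Theorem \ref{main}) are in Section \ref{s:main}. The proof, in Section \ref{s:proof}, has three steps. Mixed moments of SDSM are dominated by those of super-Brownian motion. For the latter, one induction gives all the moment bounds we need, in terms of $L^p$ norms of the test function. These bounds make the Tanaka expression a bounded operator on a Sobolev space, which we then apply to the Green function. No singular kernel is ever integrated by hand against $\mu_t$, and the time increments need no stochastic calculus. Section \ref{s:aux} contains the Green function estimate and the counterexamples.

Several ingredients are borrowed. The comparison with super-Brownian motion follows the idea of \cite{EK}, and its one-time version, through Gaussian bounds on the dual, is used in \cite{DVW2}. Doubling the order of a moment by the Burkholder--Davis--Gundy inequality is a standard device for equations such as that of \cite{KS}. The Green function is estimated by one step of Levi's parametrix method. The simplification comes from making the comparison at several times and integrating in time before estimating.

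\section{Conditions, estimates and main results}\label{s:main}

\subsection{Basic notation}

Throughout, $d\in\{1,2,3\}$. We write $\|f\|_p$ for the norm of $L^p(\R^d,dx)$ and $\|\xi\|_{(n)}=(\E|\xi|^n)^{1/n}$ for a random variable $\xi$. The centred Gaussian density with covariance $tI$ is $\varphi_t$, and $\nu^m$ is the $m$-fold product of a measure $\nu$. For $a\ge0$, $M_a$ is the space of measures on $\R^d$ that integrate $(1+|x|^2)^{-a/2}$. Constants $C$ may change from line to line. They may depend on the model and on $T,n,\alpha,\lambda$, but not on test functions, on points of $\R^d$, or on times.

\subsection{Sufficient conditions}

Given $h:\R^d\to\R^d$ and $c:\R^d\to\R^{d\times d}$, put
\[
\rho(x-y)=\int h(v-x)h(v-y)^{\top}dv,\qquad A(x)=c(x)c(x)^\top+\rho(0).
\]
For $x_1,\dots,x_m\in\R^d$, let $\Gamma_m$ be the $dm\times dm$ matrix with diagonal blocks $A(x_i)$ and off-diagonal blocks $\rho(x_i-x_j)$.

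\begin{hyp}\label{h1}
The functions $c$ and $h$ are bounded and Lipschitz, $h$ is integrable, and each $\Gamma_m$ is uniformly positive definite.
\end{hyp}

Each $\Gamma_m$ is then bounded and Lipschitz. Let $P^m_t$ and $q^m_t(y,x)$ be the semigroup and the transition density, from $y$ to $x$, of the diffusion with generator $\frac12\operatorname{tr}(\Gamma_m\nabla^2)$. We drop the index when $m=1$ and write $G=\frac12\operatorname{tr}(A\nabla^2)$.

\begin{hyp}\label{h2}
The initial measure $\mu_0$ lies in some $M_a$, and
\[
K:=\sup_{x\in\R^d}\ \sup_{0<s\le1}\la q_s(\cdot,x),\mu_0\ra<\infty .
\]
\end{hyp}

These conditions follow from Hypotheses 2 and 3 of \cite{DVW2}; Hypothesis 4 there is not needed. For $0\le\phi\in C_c(\R^d)$, Fatou's lemma gives $\la\phi,\mu_0\ra\le\liminf_{s\downarrow0}\la P_s\phi,\mu_0\ra\le K\|\phi\|_1$. Hence
\begin{equation}\label{density}
\mu_0(dx)\le K\,dx,
\end{equation}
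and this is all we use about $\mu_0$.

\subsection{Classical estimates}

We quote two facts about uniformly elliptic operators with bounded H\"older coefficients. First, $q^m$ is jointly continuous for $t>0$, and for each $m$ and $T$ there are $b,C>0$ with
\begin{equation}\label{gauss}
q^m_t(y,x)+\sqrt t\,|\nabla_yq^m_t(y,x)|\le C\prod_{i=1}^m\varphi_{bt}(y_i-x_i),\qquad0<t\le T
\end{equation}
(see \cite[Chapter IV, (13.1)]{LSU}). The number $b$ may be increased at the cost of a larger $C$. Second, for $\lambda>0$ and $\phi\in C_c^\infty(\R^d)$, the equation $(\lambda-G)u=\phi$ has a solution in $C^2_b(\R^d)$ (see \cite[Section 4.3]{Kry}). By It\^o's formula this solution is
\begin{equation}\label{resolvent}
u=\int_0^\infty e^{-\lambda t}P_t\phi\,dt .
\end{equation}

Now fix $\alpha$ and $p\in(1,2]$ by
\begin{equation}\label{alpha}
\tfrac12\le\alpha<1\ \text{ if }d\le2,\qquad\alpha=\tfrac12\ \text{ if }d=3,\qquad d\,(1-1/p)=1-\alpha .
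\end{equation}
Thus $p=6/5$ when $d=3$. The Sobolev embeddings $W^{1,p}\subset L^2$ and $H^1\subset L^{p/(p-1)}$ hold in each case, and the second gives $L^p\subset H^{-1}$ by duality. Our space of kernels is
\[
V=W^{1,1}(\R^d)\cap W^{1,p}(\R^d),\qquad\|u\|_V=\|u\|_{W^{1,1}}+\|u\|_{W^{1,p}} .
\]

We also use the following case of the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL}: convolution with $|t|^{-3/4}$ is bounded from $L^2(\R)$ to $L^4(\R)$. Finally, BDG refers to the inequality $\E|N_T|^{2n}\le C_n\E\la N\ra_T^n$, $n\ge1$. It holds for continuous martingales $N$ started at $0$ with values in a separable Hilbert space, $\la N\ra$ being the scalar quadratic variation \cite{MR}.

\subsection{SPDE and moment equation}

Let $\kappa>0$ be the branching parameter ($\gamma\sigma^2$ in \cite{DVW2}). SDSM is the continuous $M_a$-valued Markov process, constructed in \cite{DVW1}, which satisfies
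\begin{equation}\label{spde}
\la\phi,\mu_t\ra=\la\phi,\mu_0\ra+\int_0^t\la G\phi,\mu_s\ra\,ds+X_t(\phi)+M_t(\phi),\qquad\phi\in C_c^\infty(\R^d),
\end{equation}
where
\[
X_t(\phi)=\int_0^t\!\!\int\la h(y-\cdot)\cdot\nabla\phi,\mu_s\ra\,W(dy,ds),\qquad
M_t(\phi)=\int_0^t\!\!\int\phi(y)\,M(dy,ds).
\]
Here $W$ is a space-time white noise and $M$ is a continuous martingale measure, orthogonal to $W$, with $\la M(\phi)\ra_t=\kappa\int_0^t\la\phi^2,\mu_s\ra\,ds$.

The law of SDSM is identified through its moments. Let $\Phi_{ij}$ turn a function of $m$ variables into one of $m-1$ variables by setting $x_j=x_i$. For every initial state $\nu\in M_a$ and every Borel $f\ge0$ on $(\R^d)^m$,
\begin{equation}\label{moment}
\E_\nu\la f,\mu_t^m\ra=\la P^m_tf,\nu^m\ra+\kappa\sum_{i<j}\int_0^t\E_\nu\la\Phi_{ij}P^m_{t-s}f,\mu_s^{m-1}\ra\,ds .
\end{equation}
This is the integrated form of It\^o's product rule for \eqref{spde}, or equivalently the usual duality formula split at the first jump. See \cite[(2.7) and (2.11)]{DLW} for finite measures on the line and \cite[Section 4]{DVW1} for the present setting; unbounded $f\ge0$ are reached by monotone convergence. Nothing else is taken from \cite{DVW1}, and no result of \cite{DVW2} is used.

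The choice $h=0$, $c=\sqrt b\,I$ gives \emph{super-Brownian motion of speed $b$}, with $P_tf=S_tf:=\varphi_{bt}*f$. For this process and for bounded Borel $f$ with compact support, \eqref{spde} has the classical mild form (\cite{KS}, \cite[Section II.5]{Per})
\begin{equation}\label{mild}
\la f,\mu_t\ra=\la S_tf,\mu_0\ra+\int_0^t\!\!\int S_{t-s}f(y)\,M(dy,ds).
\end{equation}

\subsection{Tanaka representation and main result}

Fix $\lambda>0$. The Green function with pole at $x$ is
\[
Q_x(y)=\int_0^\infty e^{-\lambda t}q_t(y,x)\,dt .
\]
The next estimate is proved in Subsection \ref{s:green}.

\begin{proposition}\label{green}
Under Hypothesis \ref{h1}, $\|Q_x\|_V\le C$ and $\|Q_z-Q_x\|_V\le C|z-x|^\alpha$ for all $x,z\in\R^d$.
\end{proposition}

\begin{theorem}\label{main}
Assume Hypotheses \ref{h1} and \ref{h2}. For each $t\ge0$ and $x\in\R^d$, every term of
\begin{equation}\label{tanaka}
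\Lambda^x_t:=\la Q_x,\mu_0\ra-\la Q_x,\mu_t\ra+\lambda\int_0^t\la Q_x,\mu_s\ra\,ds+X_t(Q_x)+M_t(Q_x)
\end{equation}
is well defined. Let $0<\alpha<1$ if $d\le2$, and $0<\alpha\le1/2$ if $d=3$. For all $T>0$ and $n\ge1$ there is a constant $C$ such that, for $x,z\in\R^d$ and $0\le s\le t\le T$,
\begin{equation}\label{holder}
\|\Lambda^x_t\|_{(2n)}\le C,\qquad
\|\Lambda^z_t-\Lambda^x_s\|_{(2n)}\le C\big(|z-x|^\alpha+|t-s|^{1/2}\big).
\end{equation}
The field $\Lambda$ has a version that is locally jointly H\"older continuous, of every order below $\alpha$ in space and below $1/2$ in time. This version is a local time for SDSM and does not depend on $\lambda$.
\end{theorem}

In \cite{DVW2} the kernel is $Q^\lambda(x-\cdot)$, where $Q^\lambda(y)=\int_0^\infty e^{-\lambda t}q_t(0,y)\,dt$. It equals $Q_x$ when $A$ is constant. The two differences between Theorem \ref{main} and \cite[Theorem 2.3]{DVW2} are forced by the following examples, which satisfy all the hypotheses of \cite{DVW2}.

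\begin{proposition}\label{false}
{\rm(i)} Let $d=3$, $h=0$, $c=I$ and $\mu_0(dx)=dx$. For each $t>0$ there is $\delta>0$ such that $\E|\Lambda^z_t-\Lambda^x_t|^2\ge\delta|z-x|$ whenever $|z-x|\le1$. Hence \eqref{holder} fails for every $\alpha>1/2$, even if it is required only for $0<s<t$.

{\rm(ii)} Let $d=1$, $h=0$, $c(y)=(1+e^{-y^2})^{-1/2}$ and $\mu_0(dy)=(1+e^{-y^2})\,dy$. If $Q_x$ is replaced by $Q^\lambda(x-\cdot)$ in \eqref{tanaka}, the resulting field does not satisfy \eqref{LT}.
\end{proposition}

\section{Joint continuity of the local time}\label{s:proof}

Hypotheses \ref{h1} and \ref{h2} are in force in this section.

\begin{lemma}\label{compare}
Given $T>0$ and an integer $n\ge1$, there are $b,C>0$ such that super-Brownian motion $\tilde\mu$ of speed $b$, started at $\mu_0$, satisfies
\[
\E\prod_{i=1}^n\la f_i,\mu_{t_i}\ra\le C\,\E\prod_{i=1}^n\la f_i,\tilde\mu_{t_i}\ra
\]
for all $t_1,\dots,t_n\in[0,T]$ and all Borel $f_1,\dots,f_n\ge0$.
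\end{lemma}

\begin{proof}
By \eqref{gauss}, choose $b$ so that $P^m_t\le CS_t^{\otimes m}$ on nonnegative functions for $m\le n$ and $t\le T$. Let $U_t$ and $\tilde U_t$ be the transition operators of $\mu$ and $\tilde\mu$. Let $\mathcal C_m$ be the cone of functions $F(\nu)=\sum_{k=0}^m\la g_k,\nu^k\ra$ with $[0,\infty]$-valued Borel coefficients $g_k$.

Iterating \eqref{moment} shows that $U_t$ maps $\mathcal C_m$ into itself. The coefficients of $U_tF$ are obtained from those of $F$ by sums, time integrals and compositions of the positive operators $\Phi_{ij}$ and $P^k_s$, with at most $m$ of the latter in each composition. The same formulas with $S_s^{\otimes k}$ in place of $P^k_s$ give $\tilde U_tF$. Therefore $U_tF\le C\tilde U_tF$ for $F\in\mathcal C_n$ and $t\le T$.

Put the times in increasing order and let $F_i=\la f_i,\cdot\ra$. By the Markov property the left side of the claim is
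\[
U_{t_1}\big(F_1\,U_{t_2-t_1}(F_2\cdots U_{t_n-t_{n-1}}F_n)\big)(\mu_0).
\]
Since $F_i\,\mathcal C_m\subset\mathcal C_{m+1}$, each $U$ here acts on an element of $\mathcal C_n$. Replace them one at a time by $C\tilde U$.
\end{proof}

\begin{lemma}\label{moments}
Let $T>0$ and $n\ge1$. For all nonnegative Borel functions $f_t(y)$ and $f(y)$,
\begin{align}
\Big\|\int_0^T\la f_t,\mu_t\ra\,dt\Big\|_{(n)}&\le C\Big(\int_0^T\|f_t\|_1^2\,dt\Big)^{1/2},\label{a}\\
\sup_{0\le t\le T}\|\la f,\mu_t\ra\|_{(n)}&\le C\big(\|f\|_1+\|f\|_2\big),\label{b}\\
\Big\|\Big(\int_0^T\la f,\mu_t\ra^2\,dt\Big)^{1/2}\Big\|_{(n)}&\le C\big(\|f\|_1+\|f\|_p\big).\label{c}
\end{align}
\end{lemma}

\begin{proof}
It suffices to treat even $n$. The $n$th power of each norm on the left is then a mixed moment as in Lemma \ref{compare}, or an integral of such moments. So we may assume that $\mu$ is super-Brownian motion of some fixed speed, and for this process we prove the three bounds for all $n$. By monotone convergence we may take the test functions bounded with compact support.

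By \eqref{density}, the first term of \eqref{mild} lies between $0$ and $K\|f\|_1$. Taking expectations gives \eqref{a} for $n=1$.

Suppose that \eqref{a} holds for some $n$. Let $g_s(y)$ be a deterministic function with values in a separable Hilbert space. BDG, followed by \eqref{a} with $f_s=|g_s|^2$, gives
\begin{equation}\label{step}
\Big\|\int_0^T\!\!\int g_s(y)\,M(dy,ds)\Big\|_{(2n)}
\le C\Big\|\int_0^T\la|g_s|^2,\mu_s\ra\,ds\Big\|_{(n)}^{1/2}
\le C\Big(\int_0^T\|g_s\|_2^4\,ds\Big)^{1/4}.
\end{equation}
Three choices of $g$ now yield the three bounds with exponent $2n$, which completes the induction.

For \eqref{a}, apply \eqref{mild} to $f_t$ and integrate in $t$. The deterministic part is at most $K\int_0^T\|f_t\|_1dt$. By the stochastic Fubini theorem \cite[Theorem 2.6]{Walsh}, the random part is the integral in \eqref{step} with $g_s=\int_s^TS_{t-s}f_t\,dt$. As $d\le3$, we have $\|\varphi_{br}\|_2=Cr^{-d/4}\le Cr^{-3/4}$ for $r\le T$, so
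\[
\|g_s\|_2\le C\int_s^T(t-s)^{-3/4}\|f_t\|_1\,dt .
\]
By the Hardy--Littlewood--Sobolev inequality, the right side of \eqref{step} is at most that of \eqref{a}.

For \eqref{b}, take $g_s=1_{\{s<t\}}S_{t-s}f$, so that $\|g_s\|_2\le\|f\|_2$.

For \eqref{c}, read \eqref{mild} as an identity in the Hilbert space $L^2([0,T],dt)$. Then $g_s(y)$ is the function $t\mapsto1_{\{s<t\}}S_{t-s}f(y)$, and Plancherel's theorem gives
\[
\|g_s\|_2^2\le\int_0^T\|S_rf\|_2^2\,dr\le C\int\frac{|\hat f(\xi)|^2}{1+|\xi|^2}\,d\xi\le C\|f\|_p^2,
\]
the last step being the embedding $L^p\subset H^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given the first bound in \eqref{holder}, the second for one value of $\alpha$ implies it for all smaller values. So let $\alpha$ be as in \eqref{alpha}.

\emph{The Tanaka operator.} For $u\in V$ set
\[
\T_t(u)=\la u,\mu_0\ra-\la u,\mu_t\ra+\lambda\int_0^t\la u,\mu_s\ra\,ds+X_t(u)+M_t(u).
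\]
Recall that $V\subset L^1\cap L^2$. The first two terms are controlled by \eqref{b} and the third by \eqref{a}. For the two martingales we have, using Minkowski's inequality in $L^2(dy)$ for $X$,
\[
\la X(u)\ra_t\le\|h\|_2^2\int_0^t\la|\nabla u|,\mu_s\ra^2\,ds,\qquad
\la M(u)\ra_t=\kappa\int_0^t\la u^2,\mu_s\ra\,ds .
\]
These are controlled by \eqref{c} and \eqref{a} respectively. Thus every term is well defined, and is almost surely unchanged if $u$ or $\nabla u$ is modified on a Lebesgue null set. By BDG, the linear map $\T_t$ satisfies
\begin{equation}\label{bounded}
\|\T_t(u)\|_{(2n)}\le C\|u\|_V,\qquad t\le T .
\end{equation}

\emph{Space increments.} Since $\Lambda^x_t=\T_t(Q_x)$, Proposition \ref{green} gives
\begin{equation}\label{space}
\|\Lambda^x_t\|_{(2n)}\le C,\qquad\|\Lambda^z_t-\Lambda^x_t\|_{(2n)}\le C|z-x|^\alpha .
\end{equation}

\emph{The occupation formula.} For $u\in C_c^\infty(\R^d)$, equation \eqref{spde} says that
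\begin{equation}\label{ito}
\T_t(u)=\int_0^t\la(\lambda-G)u,\mu_s\ra\,ds .
\end{equation}
By \eqref{bounded} and \eqref{a}, this identity is preserved when $u_k\to u$ in $V$ and $Gu_k\to Gu$ in $L^1$. Mollification therefore extends it to $C^2_c(\R^d)$. It extends further to every $u\in C^2\cap V$ with $Gu\in L^1$. Indeed, if $\chi_k=\chi(\cdot/k)$ with $\chi\in C_c^\infty$ equal to $1$ near the origin, then $\chi_ku\to u$ in $V$ and
\[
G(\chi_ku)=\chi_kGu+\nabla\chi_k\cdot A\nabla u+u\,G\chi_k\longrightarrow Gu\quad\text{in }L^1 .
\]

Let $\phi\in C_c^\infty(\R^d)$ and $u=\int\phi(x)Q_x\,dx$, an integral of a continuous $V$-valued function. This $u$ is the function \eqref{resolvent}, so $u\in C^2\cap V$ and $(\lambda-G)u=\phi$. A bounded operator commutes with the integral, and \eqref{ito} becomes
\begin{equation}\label{occ}
\int\phi(x)\Lambda^x_t\,dx=\int_0^t\la\phi,\mu_s\ra\,ds,
\end{equation}
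the left side being an integral in $L^{2n}(\Omega)$.

\emph{Time increments.} Let $\phi\ge0$ have integral $1$. By \eqref{occ}, and by \eqref{a} with $f_r=1_{[s,t]}(r)\phi$,
\[
\Big\|\int\phi(y)(\Lambda^y_t-\Lambda^y_s)\,dy\Big\|_{(2n)}\le C(t-s)^{1/2}.
\]
Shrink the support of $\phi$ to $x$ and use \eqref{space}. This gives $\|\Lambda^x_t-\Lambda^x_s\|_{(2n)}\le C(t-s)^{1/2}$ and completes the proof of \eqref{holder}.

Since $n$ is arbitrary, Kolmogorov's criterion \cite[Theorem 1.4.1]{Kun} provides the H\"older version. For this version the left side of \eqref{occ} is a pathwise integral. Almost surely, \eqref{occ} holds for all rational $t$ and all $\phi$ in a countable family that is uniformly dense in the continuous functions supported in each open ball. By continuity it then holds for all $t$ and all $\phi\in C_c(\R^d)$. So $\Lambda_t$ is the unique continuous density of $\int_0^t\mu_s\,ds$. In particular it is nonnegative and does not depend on $\lambda$.
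\end{proof}

\section{Remaining proofs}\label{s:aux}

\subsection{Proof of Proposition \ref{green}}\label{s:green}

\emph{Smoothing.} We first show that
\begin{equation}\label{smooth}
\|P_tf\|_V\le Ce^{\lambda t/2}(t\wedge1)^{\alpha/2-1}\|f\|_1,\qquad t>0 .
\end{equation}
For $t\le1$ this follows from \eqref{gauss} and Young's inequality, because $\|\varphi_{bt}\|_p=Ct^{-(1-\alpha)/2}$.

For larger $t$, let $w(y)=(1+\eta^2|y-x|^2)^{-2}$, which is integrable. Since $|\nabla^2w|\le C\eta^2w$, we can fix $\eta>0$, independent of $x$, so that $Gw\le\lambda w/2$. Then $P_tw\le e^{\lambda t/2}w$ by It\^o's formula. By \eqref{gauss}, $q_1(\cdot,x)\le Cw$, so $q_t(\cdot,x)=P_{t-1}q_1(\cdot,x)\le Ce^{\lambda t/2}w$ for $t\ge1$. Hence $\|P_tf\|_1\le Ce^{\lambda t/2}\|f\|_1$ for all $t$. Writing $P_t=P_1P_{t-1}$ gives \eqref{smooth} for $t>1$.

\emph{Moving the pole.} Fix $\beta\in(\alpha,1)$ and put $\epsilon=|z-x|$. We claim that
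\begin{equation}\label{pole}
\|q_t(\cdot,z)-q_t(\cdot,x)\|_1\le C\min(1,\epsilon^\beta t^{-\beta/2}),\qquad0<t\le1 .
\end{equation}
The bound by a constant is in \eqref{gauss}. Let $Z^x_t$ be the Gaussian density with mean $x$ and covariance $tA(x)$, and let
\[
H^x_t(y)=(G-\partial_t)Z^x_t(y)=\tfrac12\operatorname{tr}\big[(A(y)-A(x))\nabla^2Z^x_t(y)\big].
\]
Write $D$ for differentiation in $x$ along a line, which is possible almost everywhere on that line since $A$ is Lipschitz. For $t\le1$, each derivative of $Z^x_t(y)$ in $x$ or $y$ costs a factor $t^{-1/2}$, while $|A(y)-A(x)|\le C|y-x|$ gains a factor $t^{1/2}$. Absorbing powers of $|y-x|/\sqrt t$ by enlarging $b$, we obtain
\[
|DZ^x_t(y)|+|H^x_t(y)|+\sqrt t\,|DH^x_t(y)|\le Ct^{-1/2}\varphi_{bt}(y-x).
\]
Integrating in $y$, and along the segment from $x$ to $z$, gives
\begin{equation}\label{ZH}
\begin{aligned}
\|Z^z_t-Z^x_t\|_1&\le C\min(1,\epsilon t^{-1/2})\le C\epsilon^\beta t^{-\beta/2},\\
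\|H^z_t-H^x_t\|_1&\le Ct^{-1/2}\min(1,\epsilon t^{-1/2})\le C\epsilon^\beta t^{-(1+\beta)/2}.
\end{aligned}
\end{equation}

It\^o's formula gives $P_{t-r}Z^x_r=Z^x_t+\int_r^tP_{t-s}H^x_s\,ds$ for $0<r<t$. As $r\downarrow0$, the left side tends pointwise to $q_t(\cdot,x)$, and the integral converges in $L^1$ because $\|H^x_s\|_1\le Cs^{-1/2}$. This is Levi's identity
\[
q_t(\cdot,x)=Z^x_t+\int_0^tP_{t-s}H^x_s\,ds .
\]
The operators $P_{t-s}$ are uniformly bounded on $L^1$ here, and $(1+\beta)/2<1$. So \eqref{pole} follows from \eqref{ZH}.

\emph{Conclusion.} With $r=(t\wedge1)/2$ we have $q_t(\cdot,x)=P_{t-r}q_r(\cdot,x)$ and $t-r\ge r$. By \eqref{smooth} and \eqref{pole},
\begin{align*}
\|q_t(\cdot,x)\|_V&\le Ce^{\lambda t/2}r^{\alpha/2-1},\\
\|q_t(\cdot,z)-q_t(\cdot,x)\|_V&\le Ce^{\lambda t/2}r^{\alpha/2-1}\min(1,\epsilon^\beta r^{-\beta/2}).
\end{align*}
Integrate against $e^{-\lambda t}dt$. The first line gives $\|Q_x\|_V\le C$. In the second, the range $t\ge1$ contributes at most $C\min(1,\epsilon^\beta)\le C\epsilon^\alpha$. The range $t\le1$ contributes at most a multiple of
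\[
\int_0^\infty r^{\alpha/2-1}\min(1,\epsilon^\beta r^{-\beta/2})\,dr=\Big(\frac2\alpha+\frac2{\beta-\alpha}\Big)\epsilon^\alpha .
\]
This proves the proposition.\qed

\subsection{Proof of Proposition \ref{false}}

(i) Here $\E\mu_s$ is Lebesgue measure. For $\phi\in C_c^\infty(\R^3)$ with integral zero, \eqref{occ}, \eqref{mild} and Plancherel's theorem give
\begin{align*}
\E\Big(\int\phi(y)\Lambda^y_t\,dy\Big)^2
&=\kappa\int_0^t\Big\|\int_0^rS_v\phi\,dv\Big\|_2^2dr\\
&=\frac{4\kappa}{(2\pi)^3}\int_0^t\!\!\int|\hat\phi(\xi)|^2\,\frac{(1-e^{-r|\xi|^2/2})^2}{|\xi|^4}\,d\xi\,dr .
\end{align*}
Let $\phi$ run through mollifications of $\delta_z-\delta_x$, where $0<|z-x|\le1$. Use \eqref{space} on the left and Fatou's lemma on the right. Keeping only $r\ge t/2$ and $|\xi|\ge1/|z-x|$, we find a constant $\delta'>0$, depending on $t$, such that
\[
\E|\Lambda^z_t-\Lambda^x_t|^2\ge\delta'\int_{|\xi|\ge1/|z-x|}\frac{1-\cos(\xi\cdot(z-x))}{|\xi|^4}\,d\xi .
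\]
By rotation and scaling, the integral is a positive multiple of $|z-x|$. If \eqref{holder} held with some $\alpha>1/2$ for $0<s<t$, letting $s\uparrow t$ and then $z\to x$ would contradict this bound.

The discrepancy with \cite{DVW2} can be traced to the second inequality of Lemma 2.1 there, which lacks a factor $(t-\tau)^{-\alpha/2}$; compare \eqref{pole}.

(ii) Here $G=\frac12A\,\partial^2$, and $\mu_0(dy)=dy/A(y)$ is proportional to the speed measure of this diffusion. Hence $q_t(y,x)A(x)=q_t(x,y)A(y)$. This symmetry has two consequences. First, $\mu_0$ is invariant, so $\E\mu_t=\mu_0$. Second, $Q^\lambda=A(0)Q_0/A$ belongs to $V$, so the field in question is $\T_t(Q^\lambda(x-\cdot))$. By \eqref{bounded} and its proof, this field is bounded in $L^2(\Omega)$ uniformly in $x$, and its two stochastic integrals are centred. Taking expectations in \eqref{LT} would therefore give
\[
t\int\lambda Q^\lambda(x-y)(1+e^{-y^2})\,dy=t\,(1+e^{-x^2})
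\]
for almost every $x$, and then for every $x$ by continuity. But $\lambda Q^\lambda$ is a probability density, so for $t>0$ and $x=0$ the left side is smaller than $2t$, while the right side equals $2t$.\qed

\end{document}
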